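\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RH}{H}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\def\seg{\mathbin{\#}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\La{\Lambda}
\def\op{\mathrm{op}}
\def\bA{\overline{A}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Setup}[Thm]{Setting}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[NCCRs for Segre products via truncation]{Non-commutative resolutions for Segre products\\ via truncation}
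\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13D45, 14A22, 16E10, 16S38}
\keywords{Segre product, non-commutative crepant resolution, CT module, global dimension, truncation}

\begin{document}
\begin{abstract}
We give a short proof of Hanihara's theorem, which produces a non-commutative resolution, a non-commutative crepant resolution, or a CT module over the Segre product of two graded Gorenstein rings from such modules over the factors. The main step, the finiteness of the global dimension, is reduced to a bound on the degrees in the minimal resolution of a truncation $A_{\geq n}$ of a graded algebra $A$. The argument uses no derived categories and no induction, and it applies to arbitrary positive gradings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Non-commutative resolutions for Segre products}
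Let $R$ be a Gorenstein normal domain, and write $\CM R$ for the category of maximal Cohen-Macaulay $R$-modules. A non-zero finitely generated reflexive $R$-module $M$ is a {\it non-commutative resolution} (NCR) if $\gd\End_R(M)<\infty$. It is a {\it non-commutative crepant resolution} (NCCR) \cite{VdB} if in addition $\End_R(M)\in\CM R$. The NCCRs with $R\in\add M$ are the {\it CT modules} of Iyama--Wemyss \cite{IW}, which extend cluster tilting modules to non-isolated singularities.

The general main theorem of Hanihara's paper \cite[Theorems 1.6 and 3.9]{Ha1} transports all three notions to Segre products. The aim of this paper is to prove it in a simpler way. For graded vector spaces $X$ and $Y$ we write $X\seg Y=\bigoplus_iX_i\otimes Y_i$ and $X(l)_i=X_{l+i}$.

\begin{Setup}\label{setting}
The field $k$ is perfect. The $k$-algebras $R'=\bigoplus_{i\geq0}R'_i$ and $R''=\bigoplus_{i\geq0}R''_i$ are commutative Noetherian Gorenstein normal domains of dimensions $d',d''\geq2$, with $R'_0$ and $R''_0$ finite dimensional over $k$. They have a common $a$-invariant $-p<0$. We put $R=R'\seg R''$.
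\end{Setup}

The ring $R$ is a finite product of Gorenstein normal domains (see Section \ref{prelim}), and the above notions are understood factor by factor.

\begin{Thm}[{Theorem \ref{CT}}]\label{iCT}
Let $M'$ and $M''$ be graded reflexive modules over $R'$ and $R''$ whose endomorphism rings vanish in negative degrees. Put $M^q=\bigoplus_{l=0}^{q-1}M'(l)\seg M''$.
\begin{enumerate}
\item If $M'$ and $M''$ are NCRs, then so is $M^q$ for all $q\gg0$.
\item If they are NCCRs, then so is $M^p$.
\item If they are CT modules, then so is $M^p$, once their gradings are shifted so that $R'$ and $R''$ are graded direct summands.
\end{enumerate}
\end{Thm}

The shift in (3) is always possible and leaves the graded endomorphism rings unchanged. It is tacit in \cite{Ha1}, and some such normalization is necessary. Theorem \ref{CT} covers every choice of gradings for which (3) is true, see Remark \ref{shift}.

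\subsection{Global dimension via truncation}
The main difficulty in Theorem \ref{iCT} is the global dimension. It is a question on the graded algebras $A=\End_{R'}(M')$ and $B=\End_{R''}(M'')$ alone, namely on the matrix algebra $(A(j-i)\seg B)_{0\leq i,j<q}$, which is called their $q$-Segre product in \cite{Ha1}. Denote by $t(A)$ the largest degree of a generator in the minimal projective resolutions of the simple $A$-modules placed in degree $0$.

\begin{Thm}[{Theorem \ref{gldim}}]\label{igldim}
Let $A$ and $B$ be positively graded Noetherian algebras of finite global dimension over a perfect field, with $A_0$ and $B_0$ finite dimensional. Then their $q$-Segre product has finite global dimension for every positive integer $q\geq\max\{t(A),t(B)\}$.
\end{Thm}

The idea is as follows. Give $A_i\otimes B_j$ the weight $i-j$. Modules over the $q$-Segre product arise from graded $A\otimes B$-modules by keeping $q$ consecutive weights. If a free module is generated outside this range, then the weights we keep do not change when $A$ or $B$ is replaced by a suitable truncation $A_{\geq n}$ or $B_{\geq n}$. The whole minimal resolution of this truncation is generated in the $q$ degrees $n,\ldots,n+q-1$, and these correspond exactly to the weights we keep.

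\subsection{Relation to earlier work}
In \cite[Propositions 3.2 and 3.4]{Ha1} the simple modules over the $q$-Segre product are resolved explicitly. The resolutions over $A$ and $B$ are each cut along a stable $t$-structure, the pieces are tensored, and the cohomology of a mapping cone is computed by the octahedral axiom. That construction gives a better bound on the global dimension, as well as higher almost split sequences. We recover neither, and Theorem \ref{iCT} needs neither. A second approach in the Calabi--Yau case goes through root pairs on dg categories \cite{Ha2}, and related NCCRs are obtained from tilting bundles in \cite{HaN}.

For polynomial rings the module $M^p$ goes back to Van den Bergh \cite[Theorem 8.9]{VdB}. The method closest to ours is that of \v{S}penko--Van den Bergh \cite{SV}, applied to Segre products of polynomial rings by Higashitani--Nakajima \cite{HN}. We borrow from it the reduction to free modules over the larger ring. There the free modules are treated by an induction on weights using Koszul complexes, whereas truncation resolves each of them in one step, over arbitrary $A$ and $B$. This use of truncation is the new point of our proof. The principle that truncations have well-controlled resolutions is classical, see \cite{EG} and also \cite{Jo,BE}.

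Our check of the Cohen-Macaulay property is essentially that of \cite{Ha1}, and rests on a computation of Goto--Watanabe \cite{GW}. We use the same computation to determine $\End_R(M^q)$. No result of \cite{Ha1} is assumed. Besides textbook commutative and homological algebra, we quote only the characterization of CT modules (Theorem \ref{IW}), and only for part (3).

\section{Preliminaries on Segre products}\label{prelim}
Unadorned tensor products are over $k$, and $D$ is the graded (or bigraded) $k$-dual. Reflexive modules are finitely generated. We often use that a map of reflexive modules over a normal domain is bijective if it is so at all primes of height one.

In a tensor product $L=X\otimes Y$ of graded spaces we give $X_i\otimes Y_j$ the {\it weight} $i-j$. A subscript on such a tensor product, or on a weight-graded module over one, always refers to the weight. Thus
\[ L_w=X(w)\seg Y. \]

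In this section we are in Setting \ref{setting}, and we put
\[ S=R'\otimes R'',\qquad d=d'+d''-1,\qquad \m'=R'_{>0},\quad \m''=R''_{>0},\quad \m=\m'\seg\m''. \]
As $S$ is a Noetherian $\Z$-graded ring, $R=S_0$ is Noetherian, and the components of a finitely generated weight-graded $S$-module are finitely generated over $R$. As $k$ is perfect, $S$ is normal \cite[Chapter V, \S1.7]{Bo}. So it is the product of the normal domains $eS$, where $e$ runs over its primitive idempotents. These lie in $R'_0\otimes R''_0\subset R$, so $R$ is the product of the normal domains $eR=eS\cap\Frac(eR)$. The degree $0$ parts of $R'$, $R''$ and $eR$ are finite dimensional domains, hence fields.

The hypothesis on the $a$-invariant says that $R'(-p)$ is the canonical module of $R'$. So graded local duality \cite[Theorem 3.6.19]{BH} takes the form of a natural isomorphism
\[ D\RH^{d'}_{\m'}(X)\simeq\Hom_{R'}(X,R')(-p) \]
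for finitely generated graded $X$, and likewise over $R''$. The next lemma is a form of the K\"unneth formula \cite[Theorem 4.1.5]{GW}. We include a proof because we need the action of $S$.

\begin{Lem}\label{lc}
Let $X\in\CM R'$ and $Y\in\CM R''$ be graded modules which vanish in negative degrees, with graded isomorphisms $X\simeq\Hom_{R'}(X,R')$ and $Y\simeq\Hom_{R''}(Y,R'')$. Put $L=X\otimes Y$.
\begin{enumerate}
\item $\RH^d_\m(L)\simeq(DL)(p,p)$ as bigraded $S$-modules.
\item $\RH^i_\m(L_w)=0$ for $i\neq d$ and $|w|<p$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $I=\m'S$ and $J=\m''S$. The ideals $\m S\subset IJ$ have the same radical, since $x^j\otimes y^i\in\m$ for $x\in R'_i$ and $y\in R''_j$ with $i,j>0$. So there is a Mayer--Vietoris sequence
\[ \cdots\to\RH^i_I(L)\oplus\RH^i_J(L)\to\RH^i_\m(L)\to\RH^{i+1}_{I+J}(L)\to\RH^{i+1}_I(L)\oplus\RH^{i+1}_J(L)\to\cdots. \]
By \v{C}ech complexes and local duality, the only local cohomology modules of $L$ with support in $I$, $J$ or $I+J$ that can be non-zero are
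\[ \RH^{d'}_I(L)=(DX)(p)\otimes Y,\qquad \RH^{d''}_J(L)=X\otimes(DY)(p),\qquad \RH^{d+1}_{I+J}(L)=(DL)(p,p). \]
This gives (1), because $d',d''<d$. It also gives (2), because the first module has weights $\leq-p$ and the second has weights $\geq p$.
\end{proof}

\begin{Prop}\label{dual}
\begin{enumerate}
\item Each factor of $R$ is Gorenstein of dimension $d$ and $a$-invariant $-p$. Hence $L_w\in\CM R$ for $L$ as in Lemma \ref{lc} and $|w|<p$.
\item Multiplication gives an isomorphism $S_w\simeq\Hom_R(S_{-w},R)$ for every $w\in\Z$.
\item The components of a weight-graded reflexive $S$-module are reflexive over $R$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Take the weight $0$ part of Lemma \ref{lc} for $L=S$.

(2) By local duality over the factors of $R$, the weight-graded $S$-module $\bigoplus_w\Hom_R(S_{-w},R)$ is isomorphic to $D\RH^d_\m(S)$. By Lemma \ref{lc}(1) it is free on one generator of weight $0$. This generator is an $R$-basis of $\Hom_R(R,R)$, so after multiplying it by a unit we may take it to be the identity. This is the assertion.

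(3) Such a module is the kernel of a weight-preserving map between graded free $S$-modules of finite rank. By (2), each of its components is therefore the kernel of a map between reflexive $R$-modules.
\end{proof}

The duality (2) makes $S$ a Laurent polynomial ring over $R$ in codimension one, which allows us to compare morphisms over the two rings.

\begin{Prop}\label{hom}
Let $e\in S$ be a primitive idempotent. There is a positive divisor $g$ of $p$ such that the restriction map
\[ \Hom_S(L,N)_{j-i}\longrightarrow\prod_{r=0}^{g-1}\Hom_R(L_{i+r},N_{j+r}) \]
is bijective for all weight-graded reflexive $eS$-modules $L$, $N$ and all $i,j\in\Z$.
\end{Prop}
\begin{proof}
We write $S$ and $R$ for the domains $eS$ and $eR$. The set $\{w\mid S_w\neq0\}$ is closed under addition, and under negation by Proposition \ref{dual}(2). Write it as $g\Z$ with $g\geq0$. Since $R'$ embeds into $S$, it lives in degrees divisible by $g$, and so does $\RH^{d'}_{\m'}(R')$. Thus $g$ divides $p$.

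Both sides of our map are reflexive by Proposition \ref{dual}(3), so we may localize at a height one prime $\p$ of $R$. Then $(S_g)_\p$ is a non-zero free $R_\p$-module, so it maps onto $R_\p$. By Proposition \ref{dual}(2) this surjection is multiplication by an element of $(S_{-g})_\p$. Hence $S_\p$ has a unit $z$ of weight $g$. It follows that
\[ S_\p=R_\p[z^{\pm1}],\qquad L_\p=S_\p\otimes_{R_\p}\bigoplus_{r=0}^{g-1}(L_{i+r})_\p, \]
and the localized map is the adjunction isomorphism.
\end{proof}

We have $g=1$ when the degrees occurring in $R'$ and $R''$ have no common divisor. In general the factors with $r>0$ cannot be omitted (compare \cite[Proposition 2.4]{Ha1}). For instance, if both rings live in even degrees, take $L=N=S$ and $i=j=1$, and note that $S_1=0$.

\section{Non-commutative resolutions for Segre products}
We first prove Theorem \ref{igldim}, which is independent of Section \ref{prelim}, and then deduce Theorem \ref{iCT}.

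\subsection{Truncations}
Let $A=\bigoplus_{i\geq0}A_i$ be a Noetherian $k$-algebra of finite global dimension with $\dim_kA_0<\infty$, and put $\bA=A_0/\operatorname{rad}A_0$. The minimal graded projective resolution $Q$ of the left $A$-module $\bA$ is a bounded complex of finitely generated modules. As in the introduction, $t(A)\geq0$ is the largest degree of a minimal generator of a term of $Q$.

\begin{Lem}\label{trunc}
For $n\geq1$, all terms of the minimal graded projective resolution of the right $A$-module $A_{\geq n}$ lie in $\add\{A(-i)\mid n\leq i<n+t(A)\}$.
\end{Lem}
\begin{proof}
The degrees of the generators are those occurring in $\Tor^A_*(A_{\geq n},\bA)$, which is the homology of $A_{\geq n}\otimes_AQ=A_{\geq n}Q$. In degrees $<n$ this complex is zero. In degrees $\geq n+t(A)$ it equals $Q$, which is exact in positive degrees.
\end{proof}

\subsection{Global dimension of $q$-Segre products}
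Let $A$ and $B$ be two such algebras over the perfect field $k$, and grade $C=A\otimes B$ by weight. We work with weight-graded right $C$-modules, and write $L\sh{w}$ for the shift given by $L\sh{w}_v=L_{w+v}$. Observe that
\[ C\sh{w}=A(w)\otimes B=A\otimes B(-w). \]

\begin{Def}[{\cite[Definition 3.1]{Ha1}}]
Let $q\geq1$ and $P=\bigoplus_{l=0}^{q-1}C\sh{l}$. The {\it $q$-Segre product} of $A$ and $B$ is the ring
\[ \La=\End_C(P)_0=\bigoplus_{0\leq i,j<q}C_{j-i} \]
of weight-preserving endomorphisms of $P$.
\end{Def}

\begin{Thm}\label{gldim}
Put $\alpha=\gd A$ and $\beta=\gd B$. If $q\geq\max\{t(A),t(B)\}$, then
\[ \gd\La\leq\alpha+\beta+\max\{\alpha,\beta\}. \]
\end{Thm}
\begin{proof}
Consider the functor
\[ F(L)=\Hom_C(P,L)_0=\bigoplus_{-q<v\leq0}L_v \]
from weight-graded $C$-modules to right $\La$-modules. It is exact and preserves direct sums, and $F(C\sh{w})$ is projective for $0\leq w<q$.

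\medskip
{\it Step 1: We have $\pd F(C\sh{w})\leq\max\{\alpha,\beta\}$ for all $w\in\Z$.}
Suppose that $w\geq q$, and put $n=w-q+1$. The module $(A/A_{\geq n})(w)\otimes B$ has weights $\leq-q$, so
\[ F(C\sh{w})=F(A_{\geq n}(w)\otimes B). \]
By Lemma \ref{trunc}, $A_{\geq n}(w)\otimes B$ has a resolution of length $\leq\alpha$ with terms in
\[ \add\{C\sh{w-i}\mid n\leq i<n+q\}=\add P, \]
and $F$ takes it to a projective resolution.

Suppose that $w<0$, and put $n=-w$. The module $A\otimes(B/B_{\geq n})(n)$ has weights $\geq1$, so $F(C\sh{w})=F(A\otimes B_{\geq n}(n))$. This time Lemma \ref{trunc} gives a resolution of length $\leq\beta$ with terms in $\add\{C\sh{i-n}\mid n\leq i<n+q\}=\add P$.

\medskip
{\it Step 2: Every weight-graded $C$-module has a graded projective resolution of length $\leq\alpha+\beta$.}
We recall the standard argument. Let $U$ be the minimal graded projective resolution of $A$ as a bimodule. Since $k$ is perfect, $\bA^\op\otimes\bA$ is semisimple, so the complex $\bA\otimes_AU\otimes_A\bA$ has zero differential. It computes $\Tor^A_*(\bA,\bA)$, so $U$ has length $\leq\alpha$ by Nakayama's lemma. The tensor product of $U$ with its analogue for $B$ is a projective bimodule resolution of $C$ of length $\leq\alpha+\beta$. Applying $L\otimes_C-$ to it resolves any given $L$.

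\medskip
{\it Step 3: Conclusion.}
Every $\La$-module $V$ is isomorphic to $F(V\otimes_\La P)$, because $P$ is finitely generated projective. By Step 2, $V$ has a resolution of length $\leq\alpha+\beta$ by summands of direct sums of modules $F(C\sh{w})$. Now apply Step 1.
\end{proof}

\begin{Ex}
Let $A=B=k[x,y]$ with the standard grading and $q=2$, so that $\La$ is the usual NCCR of the conifold. From $0\to A(-n-1)^n\to A(-n)^{n+1}\to A_{\geq n}\to0$, Step 1 produces the projective resolutions
\[ 0\to F(C)^{n}\to F(C\sh{1})^{n+1}\to F(C\sh{n+1})\to0\qquad(n\geq1). \]
\end{Ex}

\subsection{Proof of Theorem \ref{iCT}}
We return to Setting \ref{setting}. By definition \cite[Definition 5.1]{IW}, a {\it CT module} over a Gorenstein ring $T$ is a module $M\in\CM T$ such that, for $X\in\CM T$, each of the conditions $\Hom_T(M,X)\in\CM T$ and $\Hom_T(X,M)\in\CM T$ is equivalent to $X\in\add M$. We use it through the following characterization.

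\begin{Thm}[{\cite[Theorem 5.4]{IW}, with \cite[Lemma 4.2]{VdB}}]\label{IW}
Let $T$ be a Gorenstein normal domain which is finitely generated over a field. A $T$-module $M$ is a CT module if and only if it is an NCCR and $T\in\add M$.
\end{Thm}

It remains to compute $t(A)$ for an NCCR. Part (1) below is well known, and the first step in the proof of (2) is as in \cite[Lemma 3.8]{Ha1}.

\begin{Lem}\label{t=p}
Let $M'$ be a graded NCCR of $R'$ such that $A=\End_{R'}(M')$ vanishes in negative degrees.
\begin{enumerate}
\item $A\simeq\Hom_{R'}(A,R')$ as graded $A$-bimodules.
\item $t(A)=p$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) After inverting the non-zero homogeneous elements of $R'$, the module $M'$ becomes graded free. This defines a degree-preserving trace on $A$. At each height one prime $\p$ of $R'$ the algebra $A_\p$ is a matrix algebra over $R'_\p$. So the trace takes values in $R'$, and $x\mapsto\tr(x\cdot-)$ is a map of reflexive modules which is bijective in height one.

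(2) By (1) and $A\in\CM R'$, change of rings gives $\Ext^*_A(\bA,A)\simeq\Ext^*_{R'}(\bA,R')$. This is concentrated in internal degree $-p$, since $\bA$ is a sum of copies of $R'/\m'$. The left-hand side is the cohomology of $\Hom_A(Q,A)$, a bounded minimal complex of projective modules whose lowest internal degree is $-t(A)$. In that degree it is a non-zero bounded complex of finite dimensional $A_0$-modules whose differentials land in the radicals. Such a complex is not exact at its last non-zero term. Hence $t(A)=p$.
\end{proof}

\begin{Thm}\label{CT}
In Setting \ref{setting}, let $M'$ and $M''$ be graded reflexive modules over $R'$ and $R''$ such that $A=\End_{R'}(M')$ and $B=\End_{R''}(M'')$ vanish in negative degrees. Put $M^q=\bigoplus_{l=0}^{q-1}M'(l)\seg M''$.
\begin{enumerate}
\item If $M'$ and $M''$ are NCRs, then $M^q$ is an NCR of $R$ for all $q\geq\max\{p,t(A),t(B)\}$.
\item If they are NCCRs, then $M^p$ is an NCCR of $R$.
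\item If they are CT modules, then they have graded direct summands $R'(a)$ and $R''(b)$ for some $a,b\in\Z$. Whenever $0\leq b-a<p$, and in particular when the gradings are shifted so that $a=b=0$, the module $M^p$ is a CT module over $R$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $q\geq p$ and $N=M'\otimes M''$. For finitely generated modules we have
\[ \Hom_S(X\otimes Y,\widetilde X\otimes\widetilde Y)=\Hom_{R'}(X,\widetilde X)\otimes\Hom_{R''}(Y,\widetilde Y). \]
So $N$ is a reflexive $S$-module with $\End_S(N)=A\otimes B=C$. By Proposition \ref{dual}(3), $M^q=\bigoplus_{l=0}^{q-1}N_l$ is reflexive over $R$. Let $\La$ be the $q$-Segre product of $A$ and $B$. For each primitive idempotent $e\in S$, Proposition \ref{hom} shows that restriction is an isomorphism of $R$-algebras
\[ e\La\simeq\prod_{r=0}^{g-1}\End_R\Bigl(\bigoplus_{l=0}^{q-1}eN_{l+r}\Bigr). \]
Collecting the factors with $r=0$, we see that
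\begin{equation}\label{factor}
\End_R(M^q)\text{ is a direct factor of the $R$-algebra }\La.\tag{$*$}
\end{equation}
Moreover $eM^q\neq0$ for each $e$. Indeed, $eN\neq0$ as $N$ contains a copy of $S$. By Proposition \ref{hom} the identity of $eN$ is non-zero on some $eN_r$ with $0\leq r<g$, and $g\leq p\leq q$.

(1) This follows from \eqref{factor} and Theorem \ref{gldim}.

(2) By Lemma \ref{t=p}(2) we may take $q=p$ in (1). By Lemma \ref{t=p}(1) the modules $X=A$ and $Y=B$ satisfy the hypotheses of Lemma \ref{lc}. So $\La=\bigoplus_{0\leq i,j<p}C_{j-i}$ lies in $\CM R$ by Proposition \ref{dual}(1), and so does $\End_R(M^p)$ by \eqref{factor}.

(3) By Theorem \ref{IW}, $M'$ and $M''$ are NCCRs with $R'\in\add M'$ and $R''\in\add M''$. Thus $1\in R'$ is a sum of elements $f(x)$ with $f\in\Hom_{R'}(M',R')$ and $x\in M'$ homogeneous. One of these is a non-zero element of the field $R'_0$, and then $x$ generates a graded summand $R'(a)$. The same applies to $M''$. If $l=b-a$ satisfies $0\leq l<p$, then $M^p$ has the summand $R'(a+l)\seg R''(b)=R(b)$. We conclude by (2) and Theorem \ref{IW}.
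\end{proof}

We end with two remarks on the hypotheses.

\begin{Rem}
In (2) and (3) the assumption $p>0$ is automatic, as in \cite[Theorem 1.6]{Ha1}. It is not used in the proof of Lemma \ref{t=p}, and $t(A)=0$ would force $A_{\geq1}=0$ by Lemma \ref{trunc}.
\end{Rem}

\begin{Rem}\label{shift}
The condition in (3) is also necessary. Suppose that $M^p$ is a CT module, so that $R\in\add M^p$. By Proposition \ref{hom}, each $R$-linear map $N_l\to R$ extends to an element of $\Hom_S(N,S)=\Hom_{R'}(M',R')\otimes\Hom_{R''}(M'',R'')$. So $1\in R$ is a sum of elements $f'(x')\otimes f''(x'')$ with $f',f'',x',x''$ homogeneous and $0\leq\deg x'-\deg x''<p$. One of these is non-zero of bidegree $(0,0)$. The corresponding $x'$ and $x''$ generate summands $R'(a)$ and $R''(b)$ with $0\leq b-a<p$.

For example, take $R'=R''=k[x,y]$ with the standard grading, and the CT modules $M'=R'(1)$ and $M''=R''$. Then $M^2=S_1\oplus S_2$ is an NCCR but not a CT module.
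\end{Rem}

\begin{thebibliography}{HaN}
\bibitem[Bo]{Bo} N. Bourbaki, {\it Commutative algebra, Chapters 1--7}, Springer, 1989.
\bibitem[BE]{BE} M. K. Brown and D. Erman, {\it Positivity and nonstandard graded Betti numbers}, arXiv:2302.07403.
\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem[EG]{EG} D. Eisenbud and S. Goto, {\it Linear free resolutions and minimal multiplicity}, J. Algebra 88 (1984), 89--133.
\bibitem[GW]{GW} S. Goto and K. Watanabe, {\it On graded rings, I}, J. Math. Soc. Japan 30 (1978), 179--213.
\bibitem[Ha1]{Ha1} N. Hanihara, {\it Non-commutative resolutions for Segre products and Cohen-Macaulay rings of hereditary representation type}, arXiv:2303.14625. (References are to the arXiv text.)
\bibitem[Ha2]{Ha2} N. Hanihara, {\it Calabi--Yau completions for roots of dualizing dg bimodules}, arXiv:2412.18753.
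\bibitem[HaN]{HaN} N. Hanihara and Y. Nakajima, {\it Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.
\bibitem[HN]{HN} A. Higashitani and Y. Nakajima, {\it Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions}, Selecta Math. 25 (2019), arXiv:1702.07058.
\bibitem[IW]{IW} O. Iyama and M. Wemyss, {\it Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. 197 (2014), 521--586.
\bibitem[Jo]{Jo} P. J{\o}rgensen, {\it Linear free resolutions over non-commutative algebras}, arXiv:math/0307304.
\bibitem[\v{S}V]{SV} \v{S}. \v{S}penko and M. Van den Bergh, {\it Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017), 3--67.
\bibitem[VdB]{VdB} M. Van den Bergh, {\it Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004, 749--770.
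\end{thebibliography}
\end{document}
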